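\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\co}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pl}{Pl}

\title{Decimation of Jack and Macdonald Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forrester proved that every $k$-th point of a classical ensemble with $\beta=2/k$ forms an ensemble with $\beta=2k$. We find and prove the counterpart of this theorem for random partitions, for all rational $\beta$. Group the cells of a Young diagram into rectangular blocks and keep the complete blocks. If $q^k=t^r$, the resulting diagram has the same law under a Macdonald measure with parameters $(q,t)$ and under an explicit dual measure with parameters $(t,q)$. Degenerations give exact identities between $\beta$ and $4/\beta$ for $z$-measures and for discrete $\beta$-ensembles. They also give a reflection symmetry of the Jack--Plancherel measure at every finite size. For $z$-measures we show that there are no further identities of this form. The proof splits the wall-crossing formula for ADHM moduli spaces into sectors.
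\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Log-gases at inverse temperatures $\beta$ and $4/\beta$ are related in many ways, and sometimes the relation is an equality of probability distributions. Mehta and Dyson \cite{MD} found that alternate eigenvalues of the circular orthogonal ensemble form a circular symplectic ensemble. Forrester and Rains \cite{FR1} classified such relations on the real line. Forrester \cite{F} then went beyond the matrix values $\beta=1,2,4$. He generalized the Dixon--Anderson integral and showed that, for the classical weights, every $k$-th point of an ensemble with $\beta=2/k$ forms an ensemble with $\beta=2k$. This operation is called \emph{decimation}.

The lattice analogues of $\beta$-ensembles are measures on partitions built from Jack and Macdonald polynomials. They include the Jack--Plancherel measure \cite{K,DF}, the $z$-measures \cite{K,BO}, discrete $\beta$-ensembles \cite{BGG,GH} and Macdonald measures \cite{BC}. On the lattice, decimation is known for the pair $\beta=1,4$, where it follows from identities for Schur functions \cite{BR,FR2}. To our knowledge no lattice or $q$-deformed version was known for any other pair of distinct values $\beta$, $4/\beta$.

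\subsection{Goals of the Paper}
We solve the problem of decimating Jack and Macdonald measures. The particles of two dual measures live on different lattices, so one has to round as well as decimate. Throughout the paper $r$ and $k$ are coprime positive integers.

\begin{definition}
The \emph{coarse diagram} of a partition $\lambda$ is
\[
\co{\lambda}_{r,k}=\{(i,j):(ri,kj)\in\lambda\}
=\big(\co{\lambda_r/k},\,\co{\lambda_{2r}/k},\,\dots\big).
\]
\end{definition}

It records which blocks of $r$ rows and $k$ columns lie entirely in $\lambda$, see Figure~\ref{fig}.

\begin{figure}[h]
\begin{tikzpicture}[x=0.36cm,y=-0.54cm]
\fill[gray!30] (0,0) rectangle (6,2);
\fill[gray!30] (0,2) rectangle (3,4);
\foreach \row/\len in {1/8,2/7,3/5,4/3,5/1}
  \foreach \col in {1,...,\len}
    \draw (\col-1,\row-1) rectangle (\col,\row);
\draw[ultra thick] (0,0) rectangle (3,2);
\draw[ultra thick] (3,0) rectangle (6,2);
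\draw[ultra thick] (0,2) rectangle (3,4);
\end{tikzpicture}
\caption{For $\lambda=(8,7,5,3,1)$ we have $\co{\lambda}_{2,3}=(2,1)$.}
\label{fig}
\end{figure}

For a cell $(i,j)\in\lambda$ let $a=\lambda_i-j$ and $l=\lambda'_j-i$ be its arm and leg. Put
\begin{equation}\label{eq:W}
W_\lambda(q,t;u,v)=\prod_{(i,j)\in\lambda}
\frac{(t^{i-1}-uq^{j-1})(t^{i-1}-vq^{j-1})}{(1-q^{a}t^{l+1})(1-q^{a+1}t^{l})}\,.
\end{equation}
This is the product $P_\lambda Q_\lambda$ of Macdonald functions at two principal specializations, and
\begin{equation}\label{eq:Z}
\sum_\lambda \xi^{|\lambda|}W_\lambda=\exp\sum_{n\ge1}\frac{\xi^n}{n}\,\frac{(1-u^n)(1-v^n)}{(1-q^n)(1-t^n)}\,,
\end{equation}
see \cite[Ch.~VI, (4.13), (6.17), (6.19)]{M}. The Macdonald measure $\mathsf{P}(q,t;u,v;\xi)$ gives $\lambda$ the mass $\xi^{|\lambda|}W_\lambda$ divided by \eqref{eq:Z}. Our main result is the following.

\begin{theorem}\label{Th:Mac}
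Let $0<q,t<1$ and $q^k=t^r$. Suppose that
\[
\lambda\sim\mathsf{P}(q,t;u,v;\xi),\qquad
\rho\sim\mathsf{P}\Big(t,q;\frac tq\,u,\frac tq\,v;\frac qt\,\xi\Big).
\]
Then $\co{\lambda}_{r,k}$ and $\co{\rho}_{k,r}$ have the same law.
\end{theorem}

We prove this as an identity of formal power series in $\xi$, for all $u,v\in\mathbb C$. It therefore holds numerically whenever both sides are probability measures, for instance when $v=\bar u$ and $\xi>0$ is small.

The simplest consequence concerns the Jack--Plancherel measure on partitions of $n$,
\begin{equation}\label{eq:Pl}
\Pl_n^\theta(\lambda)=\frac{n!\,\theta^n}{H_\theta(\lambda)},\qquad
H_\theta(\lambda)=\prod_{(i,j)\in\lambda}(a+\theta l+\theta)(a+\theta l+1),
\end{equation}
where $\theta=\beta/2$. For $\theta\neq1$ and $n\ge2$ this measure is not invariant under transposition. Passing to the coarse diagram restores the symmetry.

\begin{theorem}\label{Th:Pl}
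Let $\theta=k/r$ and $\lambda\sim\Pl_n^\theta$. For every $n$ the law of $\co{\lambda}_{r,k}$ is invariant under transposition. In particular, for all $i,j\ge1$,
\[
\Pl_n^\theta(\lambda_{ri}\ge kj)=\Pl_n^\theta(\lambda_{rj}\ge ki).
\]
\end{theorem}

We also treat $z$-measures (Theorem~\ref{Th:z}) and discrete $\beta$-ensembles (Corollary~\ref{Cor:Meixner}). A scaling limit recovers Forrester's theorem for the Laguerre weight and extends it to rational $\beta$ (Corollary~\ref{Cor:Laguerre}). Proposition~\ref{Prop:Converse} is a converse: two dual $z$-measures share no other values of their joint distribution functions, and only the trivial one if $\theta$ is irrational.

\subsection{Method}
The weights \eqref{eq:W} are the rank one case of the fixed point contributions to Nekrasov's K-theoretic partition function of ADHM moduli spaces. The dual parameters in Theorem~\ref{Th:Mac} describe the opposite stability condition. The partition functions for the two stability conditions agree up to a simple factor; in cohomology this is a theorem of Ohkawa \cite{O}. We show that when $q^k=t^r$ the wall-crossing formula holds \emph{separately for each coarse diagram}, in every rank (Theorem~\ref{Th:Main}).

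The starting point is an identity of Ruijsenaars \cite{R}. The technique of specializing such identities along geometric progressions and then interpolating in their lengths is that of Kajihara and Noumi \cite{KN}. It was applied to the Ruijsenaars identity in \cite{HLNR}, and related transformations appear in \cite{LSW,HYY}. We specialize to the cells of large skew diagrams instead, which gives a transformation with arbitrary partitions as parameters. We then show that a suitable choice of these partitions isolates a single coarse diagram.

\subsection{Structure of the Paper}
Section~\ref{Sec:ADHM} introduces the notation and the ADHM weights. In Section~\ref{Sec:Wall} we prove the transformation for skew diagrams at generic parameters. In Section~\ref{Sec:Res} we restrict it to the locus $q^k=t^r$ and obtain Theorem~\ref{Th:Main}. The probabilistic statements and the converse are derived in Section~\ref{Sec:Prob}. Appendix~\ref{App} identifies the smallest case with a formula of Heine.

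\section{Characters and ADHM Moduli Spaces}\label{Sec:ADHM}

\subsection{Characters}
A \emph{character} is a finite sum $K=\sum_w n_w w$ of Laurent monomials with integer coefficients. We write $K^*=\sum n_ww^{-1}$, $\rk K=\sum n_w$ and $\det K=\prod w^{n_w}$. If $K$ has no constant term we put
\[
\E[K]=\prod_w(1-w)^{-n_w}.
\]
Then $\E[K+K']=\E[K]\,\E[K']$ and
\begin{equation}\label{eq:dual}
\E[K^*]=(-1)^{\rk K}\det K\cdot\E[K].
\end{equation}

Let $q_1,q_2$ be variables, and set
\[
s=(q_1q_2)^{-1},\qquad M=(1-q_1)(1-q_2),\qquad
\zeta(w)=\E[Mw]=\frac{(1-q_1w)(1-q_2w)}{(1-w)(1-q_1q_2w)}\,.
\]
We have
\begin{equation}\label{eq:zeta}
\zeta(w)=\zeta(s/w),\qquad \zeta(0)=\zeta(\infty)=1.
\end{equation}
Every character of the form $MK$ has rank $0$ and determinant $1$. A tilde denotes the substitution
\[
(q_1,q_2)\mapsto(q_2^{-1},q_1^{-1}),
\]
with all other variables fixed. Thus $\wt s=s^{-1}$ and $\wt M=M^*=sM$.

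\subsection{Young Diagrams}
The cell in row $i$ and column $j$ has weight $\chi=q_1^{j-1}q_2^{i-1}$. Let $B_\lambda$ and $B_{\lambda/\mu}$ be the sums of the weights of the cells of $\lambda$ and of $\lambda/\mu$. Telescoping gives
\begin{equation}\label{eq:A}
A_\lambda:=1-MB_\lambda=\sum_{\text{addable cells}}\chi\;-\;q_1q_2\sum_{\text{removable cells}}\chi\,.
\end{equation}
All monomials on the right are weights of cells outside $\lambda$. Hence $A_\lambda B_{\lambda/\mu}^*$ has no constant term. We shall also use the standard formula
\begin{equation}\label{eq:T}
T_\lambda:=B_\lambda^*+s^{-1}B_\lambda-MB_\lambda B_\lambda^*
=\sum_{(i,j)\in\lambda}\big(q_1^{a+1}q_2^{-l}+q_1^{-a}q_2^{l+1}\big)
\end{equation}
for the tangent character of the Hilbert scheme of points, see \cite{NY}.

\subsection{The ADHM Weights}
Fix $N\ge1$ and variables $x_1,\dots,x_N$ and $m_1,\dots,m_{2N}$. We call the $m_f$ \emph{masses} and put $X=\sum x_p$, $\bfm=\sum m_f$. The torus fixed points of the rank $N$ ADHM moduli spaces are $N$-tuples of partitions $\vec\lambda=(\lambda^1,\dots,\lambda^N)$. Inclusions and coarse diagrams of tuples are understood componentwise, and $|\vec\lambda|=\sum|\lambda^p|$. The tautological and tangent characters are
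\[
V=\sum_p x_pB_{\lambda^p},\qquad T=XV^*+s^{-1}VX^*-MVV^*.
\]

\begin{definition}
The \emph{weight} of $\vec\lambda$ is
\begin{equation}\label{eq:G}
G(\vec\lambda)=\E\big[\big((1+s)X-\bfm-MV\big)V^*\big].
\end{equation}
The \emph{dual weight} $G^\vee$ is obtained from $G$ by the simultaneous substitution
\[
(q_1,q_2,m_f)\mapsto(q_2^{-1},q_1^{-1},m_f/s).
\]
\end{definition}

Applying \eqref{eq:dual} to $K=s^{-1}VX^*$ we get
\begin{equation}\label{eq:G2}
G(\vec\lambda)=\E[T]\prod_{w\in V}\bigg(\prod_{p=1}^N\frac{-w}{sx_p}\prod_{f=1}^{2N}\Big(1-\frac{m_f}{w}\Big)\bigg),
\end{equation}
where $w$ runs over the monomials of $V$.

\begin{lemma}\label{Lem:Ratio}
Let $\vec\lambda\supset\vec\mu$. Put $A=\sum x_pA_{\mu^p}$ and $V_1=\sum x_pB_{\lambda^p/\mu^p}$. Then
\[
\frac{G(\vec\lambda)}{G(\vec\mu)}=\E\big[\big((1+s)A-\bfm-MV_1\big)V_1^*\big].
\]
\end{lemma}

\begin{proof}
Let $V_0=\sum x_pB_{\mu^p}$. The difference of the two characters in \eqref{eq:G} is
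\[
\big((1+s)X-\bfm-MV_0-MV_1\big)V_1^*-MV_1V_0^*.
\]
No cell of $\mu^p$ lies weakly below and weakly to the right of a cell of $\lambda^p/\mu^p$. So $\zeta(w/w')$ is finite and nonzero for all $w\in V_1$, $w'\in V_0$, and \eqref{eq:zeta} gives $\E[-MV_1V_0^*]=\E[-sMV_0V_1^*]$. It remains to use $X-MV_0=A$.
\end{proof}

\section{Wall-Crossing for Skew Diagrams}\label{Sec:Wall}
In this section $q_1$ and $q_2$ are independent variables.

\subsection{The Ruijsenaars Identity}
The following identity expresses the commutativity of the Ruijsenaars operators \cite{R}. We include the short proof.

\begin{lemma}\label{Lem:R}
Let $(w_\alpha)_{\alpha\in D}$ be finitely many variables. For every $n$,
\begin{equation}\label{eq:R}
\sum_{\substack{I\subset D\\|I|=n}}\ \prod_{\substack{\alpha\in I\\ \gamma\notin I}}\zeta(w_\gamma/w_\alpha)
=\sum_{\substack{I\subset D\\|I|=n}}\ \prod_{\substack{\alpha\in I\\ \gamma\notin I}}\zeta(w_\alpha/w_\gamma).
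\end{equation}
\end{lemma}

\begin{proof}
Take $D=\{1,\dots,L\}$ and let $\Delta_{L,n}$ be the difference of the two sides. It vanishes for $L\le1$, and we use induction on $L$. The function $\Delta_{L,n}$ is symmetric, so its possible simple poles at $w_\alpha=w_\gamma$ are absent.

Consider the simple pole at $w_2=sw_1$. It comes from the factor $\zeta(w_2/w_1)$. This factor occurs on the left when $1\in I$, $2\notin I$, and on the right when $2\in I$, $1\notin I$. At the pole, $\zeta(w_\gamma/w_1)=\zeta(w_2/w_\gamma)$ by \eqref{eq:zeta}. Hence, in every singular term, the other factors containing $w_1$ or $w_2$ multiply to $\prod_{\gamma>2}\zeta(w_2/w_\gamma)$. The residue is therefore a multiple of $\Delta_{L-2,n-1}=0$.

By symmetry $\Delta_{L,n}$ has no poles in $w_1\in\mathbb C^\times$, and by \eqref{eq:zeta} it is finite at $w_1=0,\infty$. So it equals its value at $w_1=\infty$, which is $\Delta_{L-1,n}+\Delta_{L-1,n-1}=0$.
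\end{proof}

\subsection{Truncation}
Now let $D$ be a disjoint union of skew diagrams $\omega^p/\mu^p$. We want to send the variable attached to a cell of the $p$-th diagram to $x_p\chi$, and we do so in two stages. First we put $w_{(i,j)}=u_iq_1^{j-1}$, with an independent variable $u_i$ for each row of each diagram. Then we let $u_i\to x_pq_2^{i-1}$.

\begin{lemma}\label{Lem:Trunc}
Under this specialization the product $\prod_{\alpha\in I,\gamma\notin I}\zeta(w_\gamma/w_\alpha)$ tends to zero unless $I=\bigsqcup\lambda^p/\mu^p$ for some partitions $\mu^p\subset\lambda^p\subset\omega^p$. In the latter case each factor has a finite nonzero limit.
\end{lemma}

\begin{proof}
No denominator vanishes at the first stage. A numerator vanishes exactly when some $\gamma\notin I$ is the left neighbor of some $\alpha\in I$. So we may assume that $I$ meets row $i$ of each diagram $\omega/\mu$ in the columns $\mu_i<j\le\lambda_i$, for some integers $\mu_i\le\lambda_i\le\omega_i$.

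At the second stage a zero or a pole can only come from cells $\alpha=(i+1,j)\in I$ and $\gamma=(i,j')\notin I$ of the same diagram. The binomial $1-q_2u_i/u_{i+1}$ tends to zero. It occurs in the numerator if $j'=j$ and in the denominator if $j'=j-1$. Since $\mu_{i+1}\le\lambda_i$ and $\lambda_{i+1}\le\omega_i$, the numbers of such pairs are
\[
\max(\lambda_{i+1}-\lambda_i,0)\qquad\text{and}\qquad\max(\lambda_{i+1}-\lambda_i-1,0).
\]
Thus the binomial has total exponent $1$ if $\lambda_{i+1}>\lambda_i$, and it does not occur otherwise.
\end{proof}

\subsection{The Transformation}
Let $\vec\mu,\vec\kappa$ be $N$-tuples of partitions and let $y_1,\dots,y_N$ be further variables. We call the $x_p$ and $y_p$ \emph{base points}. Put
\begin{equation}\label{eq:F}
F=\sum_p x_pA_{\mu^p}+\sum_p y_p\wt A_{\kappa^p}-\bfm,\qquad
d=\det F=\frac{\prod_p x_py_p}{\prod_f m_f}\,.
\end{equation}
Note that $\rk F=0$. Define power series in $\fz$ by
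\begin{align*}
\Phi&=\sum_{\vec\lambda\supset\vec\mu}\fz^{|\vec\lambda|-|\vec\mu|}\,\E\big[(F-MV_1)V_1^*\big],
& V_1&=\sum_p x_pB_{\lambda^p/\mu^p},\\
\Phi^\vee&=\sum_{\vec\rho\supset\vec\kappa}\fz^{|\vec\rho|-|\vec\kappa|}\,\E\big[(F-\wt MU)U^*\big],
& U&=\sum_p y_p\wt B_{\rho^p/\kappa^p},
\end{align*}
and by the following sum over all partitions $\sigma$:
\[
S(\fz,d)=\sum_\sigma(\fz/d)^{|\sigma|}\,\E\big[(\wt A_\sigma-d)\wt B_\sigma^*\big].
\]
By the observation after \eqref{eq:A}, none of these characters has a constant term.

\begin{theorem}\label{Th:Skew}
We have $\Phi=S(\fz,d)\,\Phi^\vee$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We show that $\Phi=\Phi^\vee$ if $m_{2p-1}m_{2p}=x_py_p$ for every $p$.

Fix $n$. Choose integers $g_p,h_p$ which are large compared with $n$, $|\vec\mu|$ and $|\vec\kappa|$, and set
\begin{equation}\label{eq:locus}
m_{2p-1}=x_pq_1^{g_p},\qquad m_{2p}=x_pq_2^{h_p},\qquad y_p=x_pq_1^{g_p}q_2^{h_p}.
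\end{equation}
From the rectangle with $h_p$ rows and $g_p$ columns remove the image of $\kappa^p$ under the reflection
\begin{equation}\label{eq:refl}
(i,j)\mapsto(h_p+1-j,\ g_p+1-i).
\end{equation}
This leaves a Young diagram $\omega^p\supset\mu^p$. We apply Lemmas~\ref{Lem:R} and~\ref{Lem:Trunc} to $D=\bigsqcup\omega^p/\mu^p$. The image of a cell under \eqref{eq:refl} carries the monomial $sy_p\wt\chi$, where $\chi$ is the weight of the original cell. Hence the character $C=\sum_{\alpha\in D}w_\alpha$ satisfies
\[
MC=\sum_p\Big(x_p(1-q_1^{g_p})(1-q_2^{h_p})-x_pMB_{\mu^p}-y_p\wt M\wt B_{\kappa^p}\Big)=F.
\]

The surviving subsets $I$ on the left of \eqref{eq:R} are all the $\vec\lambda/\vec\mu$ of size $n$. Such a subset has character $V_1$ and contributes
\[
\E[M(C-V_1)V_1^*]=\E[(F-MV_1)V_1^*].
\]
On the right we apply Lemma~\ref{Lem:Trunc} to the complement of $I$. The surviving $I$ are the images under \eqref{eq:refl} of all the $\vec\rho/\vec\kappa$ of size $n$. Such a subset has character $sU$. By \eqref{eq:zeta} it contributes
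\[
\prod_{\alpha\in I,\,\gamma\notin I}\zeta(sw_\gamma/w_\alpha)=\E[M(C-sU)U^*]=\E[(F-\wt MU)U^*].
\]
So the coefficients of $\fz^n$ in $\Phi$ and $\Phi^\vee$ agree at \eqref{eq:locus}. After eliminating the $y_p$, these coefficients are rational functions of the masses over $\mathbb Q(q_1,q_2,x_1,\dots,x_N)$. They are regular at \eqref{eq:locus} for large $g_p,h_p$, and these points are Zariski dense. This completes Step 1.

\emph{Step 2.} Let all variables be independent again. Take a new variable $c_0$ and put
\[
e_p=\frac{x_py_p}{m_{2p-1}},\qquad c_p=\frac{c_{p-1}e_p}{m_{2p}},\qquad p=1,\dots,N,
\]
so that $c_N=dc_0$. Apply Step 1 in rank $2N$ to the following data. For each $p$ take
\begin{itemize}
\item the base points $x_p,y_p$ with partitions $\mu^p,\kappa^p$ and masses $m_{2p-1},e_p$;
\item the base points $e_p,c_{p-1}$ with empty partitions and masses $m_{2p},c_p$.
\end{itemize}
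Each denominator either depends on $q_1,q_2$ alone or contains the ratio of two different base points. The $4N$ base points are distinct monomials which do not involve $q_1,q_2$, so no denominator vanishes.

Each of the base points $e_1,\dots,e_N,c_1,\dots,c_{N-1}$ equals a mass. A term in which one of them carries a nonempty partition has the numerator factor $1-1$, coming from the cell $(1,1)$, and drops out. In the remaining terms the role of $F$ is played by $F+c_0-dc_0$. On the left we sum over $\vec\lambda\supset\vec\mu$. On the right we sum over $\vec\rho\supset\vec\kappa$ and over one more partition $\sigma$ at the base point $c_0$. Put $U_0=c_0\wt B_\sigma$.

Now let $c_0\to0$ in each coefficient of $\fz$. The left side tends to $\Phi$. A term on the right is
\[
\E[(F-\wt MU)U^*]\cdot\E[(\wt A_\sigma-d)\wt B_\sigma^*]\cdot\E[FU_0^*]\cdot
\E\big[(1-d)c_0U^*-\wt M(UU_0^*+U_0U^*)\big].
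\]
The third factor tends to $d^{-|\sigma|}$, because $\rk F=0$ and $\det F=d$. The fourth tends to $1$ by \eqref{eq:zeta}. So the right side tends to $S(\fz,d)\,\Phi^\vee$.
\end{proof}

\section{The Resonance Locus}\label{Sec:Res}
Let $\cR$ be the irreducible curve $q_1^kq_2^r=1$, parametrized by
\[
q_1=\tau^{r},\qquad q_2=\tau^{-k}.
\]
All other variables stay generic. No monomial on the right of \eqref{eq:T} becomes $1$ on $\cR$, and the monomials of $T-\sum_pT_{\lambda^p}$ contain ratios of different $x_p$. By \eqref{eq:G2}, the weights $G$ and $G^\vee$ are therefore regular and nonzero along $\cR$. The coefficients of $S$ are regular along $\cR$ as well, since $\wt A_\sigma\wt B_\sigma^*=\wt T_\sigma-s\wt B_\sigma$.

\begin{theorem}\label{Th:Main}
On $\cR$, for every $N$-tuple of partitions $\vec\nu$,
\begin{equation}\label{eq:Main}
\sum_{\co{\vec\lambda}_{r,k}=\vec\nu}\fz^{|\vec\lambda|}\,G(\vec\lambda)
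=S(\fz,d)\sum_{\co{\vec\rho}_{k,r}=\vec\nu}\fz^{|\vec\rho|}\,G^\vee(\vec\rho),
\qquad d=\frac{s^N\prod_p x_p^2}{\prod_f m_f}\,.
\end{equation}
\end{theorem}

The factor $S(\fz,d)$ does not depend on $\vec\nu$. The proof needs two lemmas about diagrams made of complete blocks.

\subsection{Block Diagrams}
Let $\mu^p$ be obtained from $\nu^p$ by replacing every cell with a block of $r$ rows and $k$ columns. Let $\kappa^p$ be obtained in the same way with blocks of $k$ rows and $r$ columns. Then $\vec\lambda\supset\vec\mu$ if and only if $\co{\vec\lambda}_{r,k}\supset\vec\nu$, and similarly for $\vec\kappa$. Summing geometric series over the blocks gives
\begin{equation}\label{eq:Ablock}
A_{\mu^p}=A_{\nu^p}(q_1^k,q_2^r),\qquad \wt A_{\kappa^p}=A_{\nu^p}(q_2^{-r},q_1^{-k}).
\end{equation}
Put $A=\sum x_pA_{\mu^p}$ and $A^\vee=\sum x_p\wt A_{\kappa^p}$. By \eqref{eq:Ablock},
\begin{equation}\label{eq:AA}
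A=A^\vee\quad\text{on }\cR.
\end{equation}

\begin{lemma}\label{Lem:Base}
On $\cR$ we have $G(\vec\mu)=G^\vee(\vec\kappa)$.
\end{lemma}

\begin{proof}
Let $n=|\vec\mu|=|\vec\kappa|$, $V=\sum x_pB_{\mu^p}$ and $V^\vee=\sum x_p\wt B_{\kappa^p}$. Relation \eqref{eq:AA} says that $MV=\wt MV^\vee$, so $V=sV^\vee$ on $\cR$. The tangent character entering $G^\vee(\vec\kappa)$ is then
\[
X(V^\vee)^*+sV^\vee X^*-\wt MV^\vee(V^\vee)^*=sXV^*+VX^*-M^*VV^*=T^*.
\]
Since $\rk T=2Nn$ and $\det T=s^{-Nn}$, formulas \eqref{eq:G2} and \eqref{eq:dual} give
\[
G^\vee(\vec\kappa)=s^{-Nn}\,\E[T]\prod_{w\in V}\bigg(\prod_p\frac{-w}{x_p}\prod_f\Big(1-\frac{m_f}{w}\Big)\bigg)=G(\vec\mu).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:Vanish}
Let $\vec\lambda\supset\vec\mu$ and $V_1=\sum x_pB_{\lambda^p/\mu^p}$.
\begin{enumerate}
\item If $\co{\vec\lambda}_{r,k}=\vec\nu$, then no monomial of $sAV_1^*$ becomes $1$ on $\cR$.
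\item Otherwise the rational function $\E[-sAV_1^*]$ vanishes along $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monomials containing a ratio of different $x_p$ never become $1$, so it suffices to consider one component. We drop the index $p$ and put $\widehat\nu=\co{\lambda}_{r,k}$. By \eqref{eq:A} and \eqref{eq:Ablock},
\begin{equation}\label{eq:H}
\E[-sA_\mu B_{\lambda/\mu}^*]=\prod_{(i,j)\in\lambda/\mu}
\frac{\prod_{(I,J)\text{ addable to }\nu}\big(1-q_1^{k(J-1)-j}q_2^{r(I-1)-i}\big)}
{\prod_{(I,J)\text{ removable from }\nu}\big(1-q_1^{kJ-j}q_2^{rI-i}\big)}\,.
\end{equation}
As $r$ and $k$ are coprime, a binomial here vanishes on $\cR$ if and only if $(i,j)=(ri',kj')$ with $j'-i'=J-I$. In that case $(i',j')\in\widehat\nu/\nu$. This proves (1).

Such a cell $(i',j')$ lies outside $\nu$. Hence $j'\ge J$ if $(I,J)$ is addable, and $j'\ge J+1$ if it is removable. In both cases the binomial is $1-(q_1^kq_2^r)^{-e}$ with $e\ge1$, and it has a simple zero along $\cR$.

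The contents $J-I$ of the addable cells and of the removable cells of $\nu$ interlace. Write them as
\[
a_0<b_1<a_1<\dots<b_h<a_h,
\]
where the $a$'s belong to the addable cells. Let $\delta(c)$ be the number of cells of $\widehat\nu/\nu$ of content $c$. The order of \eqref{eq:H} along $\cR$ is
\begin{equation}\label{eq:order}
\sum_{g=0}^h\delta(a_g)-\sum_{g=1}^h\delta(b_g).
\end{equation}
We claim that $\delta(b_g)\le\min(\delta(a_{g-1}),\delta(a_g))$. Let $(I,J)$ be the removable cell of content $b_g$ and suppose that $e=\delta(b_g)\ge1$. Then $(I+e,J+e)\in\widehat\nu$. The two neighboring addable cells are $(I+1,J')$ with $J'\le J$ and $(I',J+1)$ with $I'\le I$. The diagram $\widehat\nu$ contains their shifts by $(e-1,e-1)$, which proves the claim.

If $\widehat\nu\neq\nu$, then $\delta(a_{g_0})\ge1$ for some $g_0$. Pair $b_g$ with $a_{g-1}$ for $g\le g_0$, and with $a_g$ for $g>g_0$. By the claim, \eqref{eq:order} is at least $\delta(a_{g_0})\ge1$. This proves (2).
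\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}}
In Theorem~\ref{Th:Skew} take the block diagrams $\vec\mu,\vec\kappa$ and put $y_p=\epsilon sx_p$, where $\epsilon$ is a new variable. All ratios of different base points still involve $\epsilon$ or the $x_p$, so the substitution can be made term by term. Now $F=A+\epsilon sA^\vee-\bfm$. By Lemma~\ref{Lem:Ratio} the terms of $\Phi$ are
\[
\E[(F-MV_1)V_1^*]=\frac{G(\vec\lambda)}{G(\vec\mu)}\cdot\E[\epsilon sA^\vee V_1^*]\cdot\E[-sAV_1^*].
\]
We first restrict to $\cR$, keeping $\epsilon$ generic. The first two factors are regular. By Lemma~\ref{Lem:Vanish} the third is regular too, and it kills every term with $\co{\vec\lambda}_{r,k}\neq\vec\nu$. We then let $\epsilon\to1$. In each surviving term the product of the last two factors tends to $1$, by \eqref{eq:AA} and Lemma~\ref{Lem:Vanish}(1). Thus $\Phi$ becomes
\[
\frac{1}{\fz^{|\vec\mu|}G(\vec\mu)}\sum_{\co{\vec\lambda}_{r,k}=\vec\nu}\fz^{|\vec\lambda|}G(\vec\lambda).
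\]

The terms of $\Phi^\vee$ do not change if $F$ and $U$ are both divided by $\epsilon s$. We have
\[
\frac{F}{\epsilon s}=A^\vee+\epsilon^{-1}\wt s\,A-\frac{\bfm}{\epsilon s},\qquad
\frac{U}{\epsilon s}=\sum_p x_p\wt B_{\rho^p/\kappa^p}.
\]
So $\Phi^\vee$ has the same form as $\Phi$, with $(q_1,q_2,r,k,\epsilon,m_f)$ replaced by
\[
\big(q_2^{-1},\,q_1^{-1},\,k,\,r,\,\epsilon^{-1},\,m_f/(\epsilon s)\big).
\]
This replacement preserves $\cR$. The same two limits therefore turn $\Phi^\vee$ into
\[
\frac{1}{\fz^{|\vec\kappa|}G^\vee(\vec\kappa)}\sum_{\co{\vec\rho}_{k,r}=\vec\nu}\fz^{|\vec\rho|}G^\vee(\vec\rho).
\]
The two prefactors agree by Lemma~\ref{Lem:Base}, and $d$ tends to the value given in \eqref{eq:Main}. \qed

\medskip
\noindent\textbf{Remark.} The order of the two limits matters. The terms with a larger coarse diagram have the form $0/0$ on $\cR$ at $\epsilon=1$. They disappear because we pass to $\cR$ first.

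\section{Random Partitions and $\beta$-Ensembles}\label{Sec:Prob}

\subsection{Macdonald Measures}
\begin{proof}[Proof of Theorem \ref{Th:Mac}]
Take $N=1$, $x_1=1$, $q_1=q$, $q_2=t^{-1}$, $m_1=u^{-1}$ and $m_2=v^{-1}$. Then $s=t/q$. By \eqref{eq:T} and \eqref{eq:G2},
\[
G(\lambda)=\prod_{(i,j)\in\lambda}\frac{q^at^{l+1}}{suv\chi}\cdot\frac{(1-u\chi)(1-v\chi)}{(1-q^at^{l+1})(1-q^{a+1}t^l)}
=\Big(\frac{q}{uv}\Big)^{|\lambda|}W_\lambda(q,t;u,v).
\]
Here we used $\prod q^at^l=\prod q^{j-1}t^{i-1}$. Passing to $G^\vee$ replaces $(q,t,u,v)$ by $(t,q,su,sv)$. With $\fz=\xi uv/q$ we get
\[
\fz^{|\lambda|}G(\lambda)=\xi^{|\lambda|}W_\lambda(q,t;u,v),\qquad
\fz^{|\rho|}G^\vee(\rho)=(\xi/s)^{|\rho|}W_\rho(t,q;su,sv).
\]
Let $Z_\nu$ and $Z_\nu^\vee$ be the sums of these weights over the partitions with coarse diagram $\nu$, and let $Z$ and $Z^\vee$ be the full sums. Theorem~\ref{Th:Main} says that $Z_\nu=SZ_\nu^\vee$. Summing over $\nu$ gives $Z=SZ^\vee$. Therefore
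\begin{equation}\label{eq:cross}
Z_\nu/Z=Z^\vee_\nu/Z^\vee.
\end{equation}
The coefficients of powers of $\xi$ in \eqref{eq:cross} are polynomials in $u,v$ and are regular for $0<\tau<1$. So the identity holds for all the stated values of the parameters.
\end{proof}

\subsection{Jack Measures}
The $z$-measure $\mathsf{M}(\theta;z,z';\xi)$ of \cite{K,BO} gives $\lambda$ the mass
\begin{equation}\label{eq:zm}
(1-\xi)^{zz'/\theta}\,\xi^{|\lambda|}\,\frac{(z)_\lambda(z')_\lambda}{H_\theta(\lambda)},\qquad
(z)_\lambda=\prod_{(i,j)\in\lambda}\big(z+j-1-\theta(i-1)\big).
\end{equation}
We call the following two measures \emph{dual}:
\begin{equation}\label{eq:zdual}
\mathsf{M}=\mathsf{M}(\theta;z,z';\xi),\qquad
\mathsf{M}^\vee=\mathsf{M}\Big(\frac1\theta;\,1+\frac{z-1}{\theta},\,1+\frac{z'-1}{\theta};\,\xi\Big).
\end{equation}

\begin{theorem}\label{Th:z}
Let $\theta=k/r$, $\lambda\sim\mathsf M$ and $\rho\sim\mathsf M^\vee$. Then $\co{\lambda}_{r,k}$ and $\co{\rho}_{k,r}$ have the same law.
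\end{theorem}

\begin{proof}
In \eqref{eq:cross} put $t=q^\theta$, $u=q^z$, $v=q^{z'}$ and let $q\to1$. Each coefficient of $\xi^n$ involves finitely many partitions, and $W_\lambda\to(z)_\lambda(z')_\lambda/H_\theta(\lambda)$. On the dual side $q=t^{1/\theta}$ and $su=t^{1+(z-1)/\theta}$, and similarly for $sv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Pl}]
In Theorem~\ref{Th:z} put $z'=z$ and $\xi=\gamma\theta/z^2$, and let $z\to\infty$ in each coefficient of $\gamma^n$. The masses of partitions $\lambda$ and $\rho$ of size $n$ tend to
\[
e^{-\gamma}\frac{\gamma^n}{n!}\Pl_n^\theta(\lambda)\qquad\text{and}\qquad
e^{-\gamma}\frac{\gamma^n}{n!}\Pl_n^{1/\theta}(\rho).
\]
Cancel $e^{-\gamma}$ and compare coefficients. We see that $\co{\lambda}_{r,k}$ under $\Pl_n^\theta$ has the same law as $\co{\rho}_{k,r}$ under $\Pl_n^{1/\theta}$. By \eqref{eq:Pl} we have $\Pl_n^{1/\theta}(\lambda')=\Pl_n^\theta(\lambda)$, so we may take $\rho=\lambda'$. Finally, $\co{\lambda'}_{k,r}$ is the transpose of $\co{\lambda}_{r,k}$.
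\end{proof}

\noindent\textbf{Example.} Let $\theta=3$ and $n=7$. The coarse diagram equals $(2)$ for $\lambda=(7),(6,1)$, and it equals $(1,1)$ for $\lambda=(4,3),(3,3,1)$. The block diagrams have $H_3(6)=H_3(3,3)=14515200$. After multiplication by this number, the equality of the two sums of $1/H_3(\lambda)$ reads
\[
\frac1{63}+\frac{16}{99}=\frac{8}{63}+\frac{5}{99}\,.
\]
In particular, the symmetry does not come from a weight preserving bijection.

\subsection{Discrete $\beta$-Ensembles}
Take $z=K\theta$ and $z'=(K-1)\theta+c$, where $K$ is a positive integer, $c>0$ and $0<\xi<1$. Then \eqref{eq:zm} is supported on partitions with at most $K$ rows. Put $\ell_i=\lambda_i+\theta(K-i)$ and $\ell_{ij}=\ell_i-\ell_j$. Multiplying out the hook products row by row shows that the mass of $\lambda$ is proportional to
\begin{equation}\label{eq:Meixner}
\prod_{i<j}\frac{\Gamma(\ell_{ij}+1)\,\Gamma(\ell_{ij}+\theta)}{\Gamma(\ell_{ij})\,\Gamma(\ell_{ij}+1-\theta)}\
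\prod_{i=1}^K\xi^{\ell_i}\,\frac{\Gamma(\ell_i+c)}{\Gamma(\ell_i+1)}\,.
\end{equation}
This is the discrete $\beta$-ensemble of \cite{BGG} with $K$ particles and the Meixner weight.

\begin{corollary}\label{Cor:Meixner}
Let $L\ge2$, and let $c,c^\vee>0$ satisfy $r(c+1)=k(c^\vee+1)$. Let $\lambda$ and $\rho$ have the laws \eqref{eq:Meixner} with a common $\xi$ and with
\[
(\theta,K,c)=(k/r,\ rL-1,\ c)\qquad\text{and}\qquad(r/k,\ kL-1,\ c^\vee)
\]
respectively. Then $\big(\co{\lambda_{ri}/k}\big)_{i=1}^{L-1}$ and $\big(\co{\rho_{ki}/r}\big)_{i=1}^{L-1}$ have the same law.
\end{corollary}

\begin{proof}
For $z=(rL-1)\theta$ and $z'=(rL-2)\theta+c$, the dual parameters in \eqref{eq:zdual} are $(kL-1)/\theta$ and $(kL-2)/\theta+c^\vee$. Apply Theorem~\ref{Th:z}.
\end{proof}

\begin{corollary}\label{Cor:Laguerre}
Let $L,c,c^\vee$ be as above. Let $x_1>\dots>x_{rL-1}>0$ and $y_1>\dots>y_{kL-1}>0$ have densities proportional to
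\[
\prod_{i<j}(x_i-x_j)^{2k/r}\prod_i x_i^{c-1}e^{-kx_i}
\qquad\text{and}\qquad
\prod_{i<j}(y_i-y_j)^{2r/k}\prod_i y_i^{c^\vee-1}e^{-ry_i}.
\]
Then $(x_{ri})_{i=1}^{L-1}$ and $(y_{ki})_{i=1}^{L-1}$ have the same law.
\end{corollary}

\begin{proof}
Put $\xi=e^{-\eta}$ and let $\eta\to0$. The pair factor in \eqref{eq:Meixner} is asymptotic to $\ell_{ij}^{2\theta}$, and it is bounded by a constant times $\ell_{ij}^{2\theta}$ because $\ell_{ij}\ge\theta$. The ratio $\Gamma(\ell_i+c)/\Gamma(\ell_i+1)$ is asymptotic to $(1+\lambda_i)^{c-1}$ and is bounded by a constant times this quantity.

Spread the mass of $\lambda$ uniformly over the cube $\prod_i\frac\eta k[\lambda_i,\lambda_i+1)$. After multiplication by a factor depending only on $\eta$, the unnormalized densities converge almost everywhere to the first density in the statement. They are dominated by $C\prod_i(1+x_i^{c-1})(1+x_i)^Ce^{-kx_i}$ for some constant $C$. Hence $\eta\lambda/k\to x$ in law, and likewise $\eta\rho/r\to y$. Rounding changes the rescaled coordinates by at most $\eta$, so the claim follows from Corollary~\ref{Cor:Meixner}.
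\end{proof}

For $r=1$ this is the Laguerre case of Forrester's theorem \cite{F}.

\subsection{The Correspondence}
Table~\ref{Tab} collects the parameters of the dual models.

\begin{table}[h]
\renewcommand\arraystretch{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & $\beta=2k/r$ & $\beta=2r/k$\\
\hline\hline
Block (rows $\times$ columns) & $r\times k$ & $k\times r$\\
\hline
Macdonald parameters & $(q,t)$ & $(t,q)$\\
\hline
Specializations & $u,\ v,\ \xi$ & $tu/q,\ tv/q,\ q\xi/t$\\
\hline
$z$-measure parameter & $z$ & $1+r(z-1)/k$\\
\hline
Number of particles & $rL-1$ & $kL-1$\\
\hline
Common observables & $\co{\lambda_{ri}/k}$ & $\co{\rho_{ki}/r}$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The decimation duality.}
\label{Tab}
\end{table}

The probabilities of the events $\{\lambda\supset\mu\}$ make up the joint distribution function of the rows of $\lambda$. We now show that Theorem~\ref{Th:z} accounts for every identity between these functions for dual $z$-measures.

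\begin{proposition}\label{Prop:Converse}
Let $\theta>0$ and let $\mu,\kappa$ be partitions with $\mu\neq\varnothing$. The identity
\[
\mathsf M(\lambda\supset\mu)=\mathsf M^\vee(\rho\supset\kappa)
\]
of power series in $\xi$ holds for all $z,z'$ if and only if $\theta=k/r$ is rational and $\mu,\kappa$ are the two block diagrams of one partition $\nu$.
\end{proposition}

\begin{proof}
The conditions are sufficient by Theorem~\ref{Th:z}. Conversely, compare the terms of lowest order in $\xi$ and their zeros in $z$. This gives an equality of multisets
\[
\{\,j-1-\theta(i-1):(i,j)\in\mu\,\}=\{\,\theta j-i:(i,j)\in\kappa\,\}.
\]
With $q_1=\tau$ and $q_2=\tau^{-\theta}$, it says that $B_\mu=s\wt B_\kappa$ as functions of $\tau>0$. Multiplying by $M$ we get $A_\mu=\wt A_\kappa$.

Draw $\mu$ in the quadrant $x,y\ge0$ with cells of width $1$ and height $\theta$. Draw $\kappa$ with cells of width $\theta$ and height $1$. By \eqref{eq:A}, each of $A_\mu$ and $\wt A_\kappa$ is the alternating sum of $\tau^{x-y}$ over the corners $(x,y)$ of the corresponding staircase. The quantity $x-y$ is strictly monotone along a staircase, so there are no cancellations. Its increments between consecutive corners are the lengths of the steps. Hence the two staircases coincide.

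All coordinates of their corners therefore lie in $\mathbb Z\cap\theta\mathbb Z$. Since $\mu\neq\varnothing$, this group is nonzero. So $\theta=k/r$ is rational and the group is $k\mathbb Z$. The common region is then a union of grid squares of side $k$, and these squares form $\nu$.
\end{proof}

\noindent\textbf{Remark.} Our results concern a single partition. The symmetry of Theorem~\ref{Th:Pl} does not extend to the joint law at several times of the Jack--Plancherel growth process \cite{K}. For $\theta=2$, the coarse diagram $(2)$ at time $4$ forces the coarse diagram $(1)$ at time $2$, whereas the coarse diagram $(1,1)$ at time $4$ does not.

\appendix
\section{The Empty Coarse Diagram for $t=q^2$}\label{App}
Let $r=1$, $k=2$ and $\nu=\varnothing$ in Theorem~\ref{Th:Mac}. Then $\lambda$ is a single column and $\rho$ is a single row. Write $(x;t)_n=\prod_{i=0}^{n-1}(1-xt^i)$. By \eqref{eq:W},
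\[
Z_\varnothing=\sum_{n\ge0}\frac{(u^{-1};t)_n(v^{-1};t)_n}{(t;t)_n(q;t)_n}(\xi uv)^n,\qquad
Z^\vee_\varnothing=\sum_{n\ge0}\frac{(qu;t)_n(qv;t)_n}{(t;t)_n(q;t)_n}\Big(\frac\xi q\Big)^n.
\]
By \eqref{eq:Z} we have $Z/Z^\vee=(\xi/q;t)_\infty/(\xi uv;t)_\infty$. So \eqref{eq:cross} becomes
\[
{}_2\phi_1\big(u^{-1},v^{-1};q;t,\xi uv\big)=\frac{(\xi/q;t)_\infty}{(\xi uv;t)_\infty}\ {}_2\phi_1\big(qu,qv;q;t,\xi/q\big).
\]
This is a case of Heine's $q$-analogue of the Euler transformation \cite[(III.3)]{GR}.

\end{document}
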